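\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\pos}{\mathsf{pos}}

\begin{document}

\title[An Algebraic Game for Markovian Bisimilarity]{An Algebraic Game for Markovian Bisimilarity, and Applications to Mass-Action Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisimilarity of Petri nets is undecidable. We show that it becomes decidable when transitions fire at mass-action rates, as in stochastic chemical reaction networks. For these nets, Markovian bisimilarity of two markings is 2-EXPTIME-complete. So is the question whether an ordinary lumping that preserves given places can merge two markings. The nets may be unbounded, and the upper bound extends to rates given by rational functions.
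We first recast the probabilistic bisimulation game of Forejt, Jan\v{c}ar, Kiefer and Worrell so that Defender only has to satisfy polynomial equations and every move is a translation. A dimension argument then shows that doubly exponentially many rounds decide the game, whatever the markings and the rate constants. Hence the coarsest lumping of the whole infinite chain is defined by a computable polynomial equation. With polynomial rates and a fixed number of places, bisimilarity is decidable in polynomial time. It is undecidable if two single-server transitions are allowed, or if only the jump chain is observed.
\end{abstract}

\maketitle

\section{Introduction}

A continuous-time Markov chain can be simplified, or compared with another chain, by identifying states that behave alike. The standard notions for this purpose are \emph{Markovian bisimilarity}~\cite{LS91,Hil96} and \emph{ordinary lumpability}~\cite{Buc94}. For finite chains both are computed by partition refinement~\cite{DHS03}. Many chains of interest are infinite, however, and the question then belongs to equivalence checking of infinite-state systems~\cite{BCMS01}. A central negative result of that area is Jan\v{c}ar's theorem that bisimilarity of Petri nets is undecidable~\cite{Jan95}.

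This paper is about \emph{stochastic} Petri nets with \emph{mass-action} rates, where the rate of a transition is proportional to the number of ways of choosing its input tokens. Under the name of stochastic reaction networks they are a basic model in chemistry, systems biology and epidemiology. We also allow rational rate functions, such as those of Michaelis--Menten and Hill kinetics. A single reaction that produces a protein from a gene already makes the state space infinite.

The closest earlier work is by Cardelli et al.~\cite{CTTV17,CPT21}. They point out that infinite state spaces prevent a direct use of lumpability, and they lump places instead of markings. Syntactic Markovian bisimulation~\cite{CTTV17} is a sufficient condition for lumpability. Species equivalence~\cite{CPT21} captures exactly those lumpings that are induced by a partition of the places. Both are computable in polynomial time, but neither finds all equivalent markings (see Example~\ref{ex:product}). Bisimilarity itself is decidable for probabilistic basic parallel processes~\cite{BKS08}, and weighted language equivalence is decidable for weighted basic parallel processes~\cite{Cle24}. In these two models tokens never synchronize. With synchronization and polynomial weights, decisiveness of the generated chain is undecidable~\cite{FHY23}. To our knowledge, the decidability of bisimilarity and lumpability has been open even for mass-action nets whose transitions have at most two input tokens.

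Our starting point is the work of Forejt, Jan\v{c}ar, Kiefer and Worrell~\cite{FJKW18} on probabilistic pushdown automata. They replace the comparison of two distributions by a short game. Attacker picks a set of successors on one side, Defender answers with a set of at least the same probability on the other side, and then one successor on each side is selected. This game has exponentially many local choices. Their key observation is that the choices can be hidden inside one macro-round, where they do not affect the overall complexity.

\medskip

\emph{Our contribution.}
We carry this idea over to nets, where the weights depend on the marking. We let Defender announce her answers in advance, which turns the inequalities between weights into equalities. Her winning regions are then algebraic sets. We keep the final selection of one successor on each side, so that every macro-round translates the current pair of markings. These two properties yield a bound on the number of relevant rounds. The results are as follows.
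\begin{itemize}
\item For nets with rational rates, bisimilarity and lumpability are in 2-EXPTIME. Moreover, one can compute a polynomial $F$ such that two markings $x,y$ are equivalent iff $F(x,y)=0$ (Theorem~\ref{thm:upper}).
\item For mass-action nets one can compute the set of all rate constants under which two given markings are equivalent (Corollary~\ref{cor:param}).
\item For polynomial rates and any fixed number of places, the problems are in P (Theorem~\ref{thm:fixed}).
\item It is decidable whether the reachable part of a mass-action net can be lumped to a finite chain (Theorem~\ref{thm:finite}).
\item Bisimilarity and lumpability are 2-EXPTIME-hard already for mass-action nets with at most two input tokens per transition (Theorem~\ref{thm:hard}). Two slight changes of the semantics make bisimilarity undecidable (Theorem~\ref{thm:undec}).
\end{itemize}

Some ingredients come from elsewhere. Hilbert's basis theorem is a well-known source of termination arguments for polynomial systems~\cite{MS04,BDSW17,Bor19,Cle24}. Bounding a chain by showing that the dimension of its differences never grows goes back to Novikov and Yakovenko~\cite{NY99}; see also~\cite{BDSW17,Cle24}, and~\cite{LS21} for an order-theoretic counterpart. Our Theorem~\ref{thm:stab} is a version for two-player games, where one must also prevent Defender's choices from multiplying the degrees in every round. The lower bounds use AND- and OR-gadgets in the manner of~\cite{CvBW12,FJKW18}.

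Definitions are collected in Section~\ref{sec:prelim}, and the game is introduced in Section~\ref{sec:game}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $\N$ for the nonnegative integers and $\|w\|$ for the maximum norm of a vector $w$. Vectors are compared componentwise.

\subsection{Markovian Labelled Transition Systems (MLTSs)}

An \emph{MLTS} consists of a countable set $S$ of states, a finite set $\Sigma$ of actions, and a finitely supported \emph{rate function} $\mu_{s,a}\colon S\to\R_{\ge0}$ for each $s\in S$ and $a\in\Sigma$. We put $\mu_{s,a}(E)=\sum_{s'\in E}\mu_{s,a}(s')$. There is a \emph{step} from $s$ to $s'$ if $\mu_{s,a}(s')>0$ for some $a$, and a \emph{run} is a sequence of consecutive steps. The set $\Sigma$ may contain a \emph{silent} action $\tau$. All other actions are \emph{visible}.

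For an equivalence $R$ on $S$ we define an equivalence $R^+\subseteq R$. A pair $(s,s')\in R$ belongs to $R^+$ if
\[
\mu_{s,a}(E)=\mu_{s',a}(E)
\]
for all actions $a$ and all $R$-classes $E$, except possibly when $a=\tau$ and $s\in E$. We call $R$ a \emph{bisimulation} if $R^+=R$. Let ${\sim_0}=S\times S$, ${\sim_{n+1}}=({\sim_n})^+$ and ${\sim}=\bigcap_n{\sim_n}$.

Since $R\mapsto R^+$ is monotone, $\sim$ contains every bisimulation. It is itself a bisimulation, because on the finite set formed by two states and their successors it agrees with $\sim_n$ for all large $n$. We call $\sim$ \emph{bisimilarity}. Without $\tau$ it is Markovian bisimilarity. The treatment of $\tau$ follows~\cite{HMPR13} and allows us to cover lumpability as well.

\subsection{Stochastic Petri Nets (rSPN, pSPN, maSPN)}

A \emph{rational stochastic Petri net (rSPN)} $\calN$ has $d\ge1$ places, a finite set $T$ of transitions, and a polynomial $q\in\R[x_1,\dots,x_d]$. Each $t\in T$ has an action $\ell_t$, an \emph{effect} $v_t\in\Z^d$ and a polynomial $p_t\in\R[x_1,\dots,x_d]$. We put $\Sigma=\{\ell_t\mid t\in T\}$. For all \emph{markings} $x\in\N^d$ and all $t\in T$ we require
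\begin{equation}\label{eq:wf}
q(x)>0,\qquad p_t(x)\ge0,\qquad p_t(x)=0\ \text{ if }x+v_t\notin\N^d .
\end{equation}
The net generates the MLTS on $\N^d$ in which $\mu_{x,a}(x')$ is the sum of $p_t(x)/q(x)$ over all $t$ with $\ell_t=a$ and $x+v_t=x'$. The net is \emph{polynomial (a pSPN)} if $q=1$.

In a \emph{mass-action net (maSPN)} each transition $t$ is given as $u\xrightarrow{\kappa}u'$, with input and output multisets $u,u'\in\N^d$ and a \emph{rate constant} $\kappa>0$. It is the pSPN with
\[
v_t=u'-u,\qquad p_t(x)=\kappa\prod_{i=1}^d\binom{x_i}{u_i}.
\]
Here~\eqref{eq:wf} holds automatically. For other nets our algorithms assume~\eqref{eq:wf} and do not check it.

The \emph{bisimilarity problem} asks, given a net and markings $x,y$, whether $x\sim y$. In the input, polynomials are expressions built with $+$ and $\cdot$ from variables and rational constants. Constants and markings are written in binary, and the vectors $v_t,u,u'$ in unary. Separate denominators for the transitions can thus be replaced by a common one in polynomial time. Throughout, $k=|T|+1$, the integer $\delta\ge1$ bounds the degrees of $q$ and all $p_t$, and the integer $m\ge1$ bounds all $\|v_t\|$.

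An \emph{ordinary lumping} is a partition of $\N^d$ such that any two markings of one block have the same total rate into each other block; actions are ignored. The \emph{lumpability problem} asks whether $x$ and $y$ share a block in some ordinary lumping that keeps given \emph{observed} places constant on each block. This is a special case of the bisimilarity problem. Indeed, relabel all transitions by $\tau$, and for each observed place $i$ add a transition with a fresh visible action, effect $0$ and rate $x_i$. The bisimulations of the new net are exactly the admissible lumpings.

\begin{exa}\label{ex:product}
Take two places and one visible transition $\mathsf A+\mathsf B\xrightarrow{1}\mathsf A+\mathsf B$. Then $x\sim y$ iff $x_1x_2=y_1y_2$. This relation is not semilinear. It is not preserved by adding tokens either, since $(1,4)\sim(2,2)$ and $(2,4)\not\sim(3,2)$. In particular, no partition of the places induces it.
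\end{exa}

\subsection{Algebraic Sets}

A subset of $\C^D$ is \emph{algebraic} if it is the common zero set of a family of polynomials. The \emph{dimension} of any $X\subseteq\C^D$ is that of the least algebraic set containing $X$, with $\dim\emptyset=-1$. Dimension is invariant under translations, and the dimension of a finite union is the maximum of the dimensions. We use the following standard facts.
\begin{enumerate}
\item[(A1)] An algebraic set is the union of its finitely many irreducible components, and each of its irreducible algebraic subsets lies in one of them.
\item[(A2)] If $Z$ is an irreducible algebraic set, $W$ is algebraic and $Z\not\subseteq W$, then $\dim(Z\cap W)<\dim Z=\dim(Z\setminus W)$.
\item[(A3)] (B\'ezout inequality~\cite{Hei83,HS80}.) The common zero set in $\C^D$ of any family of polynomials of degree at most $G$, where $G\ge1$, has at most $G^D$ irreducible components.
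\end{enumerate}

\section{Game Characterization by Polynomial Equations}\label{sec:game}

Fix an rSPN $\calN$. A \emph{position} of the game is any pair $z=(x,y)\in\C^{2d}$. We are only interested in pairs of markings, but the other positions are needed in order to apply (A3).

Each $t\in T$ has a \emph{left weight} and a \emph{right weight},
\[
\lambda_t(z)=p_t(x)\,q(y),\qquad \rho_t(z)=p_t(y)\,q(x).
\]
If $\tau\in\Sigma$, we also introduce an \emph{idle} transition $\iota\notin T$ with action $\tau$, effect $v_\iota=0$, and weights
\[
\lambda_\iota=\sum_{t\in T,\ \ell_t=\tau}\rho_t,\qquad
\rho_\iota=\sum_{t\in T,\ \ell_t=\tau}\lambda_t .
\]
Let $T_a$ be the set of transitions with action $a$, including $\iota$ if $a=\tau$. For $A,B\subseteq T_a$ we put
\[
f_{A,B}=\sum_{t\in A}\lambda_t-\sum_{t\in B}\rho_t ,
\]
and we call $(A,B)$ \emph{balanced} at $z$ if $f_{A,B}(z)=0$. There are at most $4^k$ such polynomials, each of degree at most $2\delta$. Up to sign they include all $\lambda_t$ and $\rho_t$.

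One round from position $z$ is played as follows. A player who cannot move loses.
\begin{enumerate}
\item Attacker names an action $a$.
\item Defender colours the transitions on both sides by maps $\alpha,\beta\colon T_a\to\{1,\dots,k\}$. For every colour $j$, the pair $(\alpha^{-1}(j),\beta^{-1}(j))$ must be balanced at $z$.
\item Attacker selects $t,t'\in T_a$ with $\alpha(t)=\beta(t')$, $\lambda_t(z)\ne0$ and $\rho_{t'}(z)\ne0$.
\item The play continues from $z+(v_t,v_{t'})$.
\end{enumerate}
For $W\subseteq\C^{2d}$, let $\Phi(W)$ be the set of positions from which Defender can ensure that in one round she wins or reaches $W$. Thus $z\in\Phi(W)$ iff
\begin{equation}\label{eq:phi}
\begin{split}
\bigwedge_{a\in\Sigma}\ \bigvee_{\alpha,\beta}\ \Bigl[\ &\bigwedge_{j=1}^k f_{\alpha^{-1}(j),\beta^{-1}(j)}(z)=0\\
&\wedge\bigwedge_{\alpha(t)=\beta(t')}\bigl(\lambda_t(z)=0\ \vee\ \rho_{t'}(z)=0\ \vee\ z+(v_t,v_{t'})\in W\bigr)\Bigr].
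\end{split}
\end{equation}
This formula contains no negations and no inequalities. Put $W_0=\C^{2d}$ and $W_{n+1}=\Phi(W_n)$. Since $\Phi$ is monotone, $W_0\supseteq W_1\supseteq\cdots$.

\begin{exa}
Consider the single visible transition $\mathsf A+\mathsf B\xrightarrow{1}\emptyset$. Here $W_1$ is the quadric $x_1x_2=y_1y_2$. A point of $W_1$ lies in $W_2$ iff both products vanish or $(x_1-1)(x_2-1)=(y_1-1)(y_2-1)$. On $W_1$ the last equation means $x_1+x_2=y_1+y_2$. Hence
\[
W_2=\{x_1x_2=y_1y_2=0\}\ \cup\ \{y=(x_1,x_2)\}\ \cup\ \{y=(x_2,x_1)\},
\]
which is a union of six planes, and $W_3=W_2$.
\end{exa}

We now show that on markings the game captures bisimilarity round by round.

\begin{lem}\label{lem:game}
For all $x,y\in\N^d$ and $n\in\N$ we have $x\sim_n y$ iff $(x,y)\in W_n$.
\end{lem}

\begin{proof}
Let $z=(x,y)$. By~\eqref{eq:wf}, all weights at $z$ are nonnegative, and a transition with nonzero weight on one side leads to a marking on that side. For an action $a$ and a $\sim_n$-class $E$ put
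\[
A_E=\{t\in T_a\mid x+v_t\in E\},\qquad B_E=\{t\in T_a\mid y+v_t\in E\}.
\]
We first observe that, if $x\sim_n y$, then
\begin{equation}\label{eq:bal}
x\sim_{n+1}y\quad\text{iff}\quad (A_E,B_E)\text{ is balanced at $z$ for all $a$ and $E$.}
\end{equation}
Unless $a=\tau$ and $x\in E$, neither set contains $\iota$, and
$f_{A_E,B_E}(z)=q(x)q(y)\bigl(\mu_{x,a}(E)-\mu_{y,a}(E)\bigr)$.
For $a=\tau$, the values $f_{A_E,B_E}(z)$ of all classes add up to $f_{T_\tau,T_\tau}(z)$, which is $0$ by the choice of $\lambda_\iota$ and $\rho_\iota$. So the class of $x$ is balanced as soon as all other classes are. This proves~\eqref{eq:bal}.

We prove the lemma by induction on $n$. The case $n=0$ is trivial.

Let $x\sim_{n+1}y$, and let Attacker name $a$. By~\eqref{eq:bal}, the classes $E$ for which $A_E$ has positive weight are the same as those for which $B_E$ has positive weight, and there are at most $k$ of them. Defender assigns distinct colours to these classes. On each side she gives every transition of nonzero weight the colour of the class of its target, and every other transition colour $1$. All colours are balanced by~\eqref{eq:bal}. Any selection of Attacker leads to a pair of $\sim_n$-equivalent markings, which lies in $W_n$ by induction. Hence $z\in W_{n+1}$.

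Conversely, let $z\in W_{n+1}$. Then $z\in W_n$, so $x\sim_n y$. Fix $a$, and take $\alpha,\beta$ that satisfy~\eqref{eq:phi} for $W=W_n$. Each colour has the same total weight on both sides. If this weight is zero, all transitions of the colour have weight zero. Otherwise the colour has transitions of nonzero weight on both sides. By induction, each of their left targets is $\sim_n$-equivalent to each of their right targets, so all these targets lie in one class. Therefore $f_{A_E,B_E}(z)$ is the sum of the values $f_{\alpha^{-1}(j),\beta^{-1}(j)}(z)$ over the colours $j$ of positive weight that lead into $E$. This sum is zero, and~\eqref{eq:bal} gives $x\sim_{n+1}y$.
\end{proof}

\section{Upper Bounds for Stochastic Petri Nets}\label{sec:upper}

By~\eqref{eq:phi}, all $W_n$ are algebraic, so the chain stabilizes by Hilbert's basis theorem. This already leads to decidability. General bounds for such chains are not primitive recursive, however (see~\cite{BDSW17}). We obtain an elementary bound by using the fact that all moves are translations.

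\subsection{Local Operators Stabilize in Doubly Exponentially Many Rounds}

Let $D,\gamma,h,m\ge1$ be integers. A \emph{local operator of type $(D,\gamma,h,m)$} is specified by a set $U\subseteq\{-m,\dots,m\}^D$ and sets $Y_I\subseteq\C^D$, one for each $I\subseteq U$, such that
\begin{enumerate}
\item[(L1)] $I\subseteq I'$ implies $Y_I\subseteq Y_{I'}$;
\item[(L2)] each $Y_I$ is defined by a positive Boolean combination of equations $f=0$ with $f\in\mathcal F_I$, where $\mathcal F_I$ is a set of at most $h$ polynomials of degree at most $\gamma$. The constants true and false are allowed.
\end{enumerate}
The operator maps $W\subseteq\C^D$ to
\[
\{\,z\mid z\in Y_{I(z,W)}\,\},\qquad\text{where } I(z,W)=\{\,u\in U\mid z+u\in W\,\}.
\]
It is monotone by (L1). In this subsection, $\C^D=W_0\supseteq W_1\supseteq\cdots$ denotes the chain obtained by iterating an arbitrary local operator of type $(D,\gamma,h,m)$, and $K=3\gamma hm$.

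\begin{thm}\label{thm:stab}
We have $W_n=W_{n+1}$ for all $n\ge K^{(D+1)^{2(D+1)}}$.
\end{thm}

A round-by-round estimate of the degrees of equations for $W_n$ would be exponential in $n$. The next lemma gives a polynomial estimate. The reason is that translations commute, so only polynomially many positions can be visited in $n$ rounds.

\begin{lem}\label{lem:degree}
For $n\ge1$, the set $W_n$ is the common zero set of polynomials of degree at most $(Kn)^{D+1}$. Hence it has at most $c(n)=(Kn)^{D(D+1)}$ irreducible components.
\end{lem}

\begin{proof}
Fix $z_0\notin W_n$. It suffices to find a polynomial $g$ of the stated degree that vanishes on $W_n$ but not at $z_0$.

For $0\le j<n$ and $w\in\Z^D$ with $\|w\|\le nm$, put $I_{j,w}=I(z_0+w,W_j)$. Let $g(z)$ be the product of the polynomials $f(z+w)$, taken over all such $j,w$ and all $f\in\mathcal F_{I_{j,w}}$ with $f(z_0+w)\ne0$. Then $g(z_0)\neq0$ and
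\[
\deg g\le \gamma hn(2nm+1)^D\le(Kn)^{D+1}.
\]
Suppose that $g(z)\ne0$. We show by induction on $j=0,\dots,n$ that for all $w\in\Z^D$ with $\|w\|\le(n-j)m$,
\[
z+w\in W_j\quad\text{implies}\quad z_0+w\in W_j .
\]
This is trivial for $j=0$. Let $j<n$, $\|w\|\le(n-j-1)m$ and $z+w\in W_{j+1}$. The induction hypothesis, applied to $w+u$ for $u\in U$, gives $I(z+w,W_j)\subseteq I_{j,w}$. By (L1) we get $z+w\in Y_{I_{j,w}}$. Since $g(z)\ne0$, every polynomial of $\mathcal F_{I_{j,w}}$ that vanishes at $z+w$ also vanishes at $z_0+w$. By (L2) we get $z_0+w\in Y_{I_{j,w}}$, that is, $z_0+w\in W_{j+1}$.

Taking $j=n$ and $w=0$ shows that $z\notin W_n$. So $g$ vanishes on $W_n$. The bound on the components follows by (A3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Put $\Delta_n=W_n\setminus W_{n+1}$. We establish two claims.

\smallskip
\emph{Claim 1: $\dim\Delta_{n+1}\le\dim\Delta_n$.}
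If $z\in\Delta_{n+1}$, then $I(z,W_n)\ne I(z,W_{n+1})$, so $z+u\in\Delta_n$ for some $u\in U$. Thus $\Delta_{n+1}$ is covered by finitely many translates of $\Delta_n$.

\smallskip
\emph{Claim 2: if $n\ge1$ and $\Delta_n\ne\emptyset$, then $\dim\Delta_{n+c(n)}<\dim\Delta_n$.}
Otherwise, by Claim~1, all $\Delta_j$ with $n\le j\le n+c(n)$ have the same dimension $r\ge0$. Fix such a $j$. The set $\Delta_j$ is the union of the sets $Z\setminus W_{j+1}$ over the components $Z$ of $W_j$. By (A2), some component $Z_j$ of $W_j$ has dimension $r$ and is not contained in $W_{j+1}$.

By (A1), $Z_j$ lies in a component $Z$ of $W_n$. As $Z\not\subseteq W_{j+1}$, there is $i$ with $n\le i\le j$ such that $Z\subseteq W_i$ and $Z\not\subseteq W_{i+1}$. By (A2),
\[
\dim Z=\dim(Z\setminus W_{i+1})\le\dim\Delta_i=r=\dim Z_j ,
\]
and so $Z=Z_j$, again by (A2). Thus every $Z_j$ is a component of $W_n$. These components are pairwise distinct, because for $j<j'$ the set $W_{j+1}$ contains $Z_{j'}$ but not $Z_j$. So $W_n$ has more than $c(n)$ components, contrary to Lemma~\ref{lem:degree}.

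\smallskip
Now let $n_0=1$ and $n_{i+1}=n_i+c(n_i)$. The claims give $\dim\Delta_{n_i}\le D-i$ for $i\le D+1$. Hence $\Delta_n=\emptyset$ for all $n\ge n_{D+1}$. Finally,
\[
Kn_{i+1}\le 2K(Kn_i)^{D(D+1)}\le(Kn_i)^{D(D+1)+2}\le(Kn_i)^{(D+1)^2},
\]
and therefore $n_{D+1}\le K^{(D+1)^{2(D+1)}}$.
\end{proof}

\subsection{Bisimilarity of rSPN is in 2-EXPTIME}

The number $h$ of equations occurs only in the base of the bound in Theorem~\ref{thm:stab}. As in~\cite{FJKW18}, the exponentially many sets of successors are therefore harmless.

\begin{thm}\label{thm:upper}
In every rSPN we have ${\sim}={\sim_N}$ for
\[
N=\bigl(6\,\delta\, m\,4^{k}\bigr)^{(2d+1)^{4d+2}}.
\]
The bisimilarity and lumpability problems for rSPN are in 2-EXPTIME. Moreover, from a given rSPN one can compute a polynomial $F$ with rational coefficients such that, for all markings $x,y$, we have $x\sim y$ iff $F(x,y)=0$.
\end{thm}

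\begin{proof}
The operator $\Phi$ of Section~\ref{sec:game} is local of type $(2d,2\delta,4^k,m)$. Indeed, let $U$ consist of the vectors $(v_t,v_{t'})$ that occur in~\eqref{eq:phi}. Define $Y_I$ by~\eqref{eq:phi}, with each atom $z+u\in W$ replaced by the truth value of $u\in I$. Then (L1) and (L2) hold because the formula is positive. Theorem~\ref{thm:stab} and Lemma~\ref{lem:game} give ${\sim}={\sim_N}=W_N\cap\N^{2d}$.

To decide whether $z=(x,y)$ lies in $W_N$, we tabulate the truth values of $z+w\in W_j$ for $j=0,\dots,N$ and all $w\in\Z^{2d}$ with $\|w\|\le(N-j)m$. The table has at most $(N+1)(2Nm+1)^{2d}$ entries, which is doubly exponential in the size of the input. An entry for $j+1$ is obtained from the entries for $j$ by~\eqref{eq:phi}. This requires inspecting at most $k^{2k}$ colourings per action, and evaluating the given polynomials at integers with exponentially many bits. The total time is doubly exponential.

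Unfolding~\eqref{eq:phi} $N$ times describes $W_N$ by a positive Boolean combination of polynomial equations with rational coefficients. For real arguments, $f=0\vee g=0$ is equivalent to $fg=0$, and $f=0\wedge g=0$ is equivalent to $f^2+g^2=0$. This yields $F$.
\end{proof}

The same proof applies when effects, multiplicities and exponents are written in binary, since $N$ is still doubly exponential when $\delta$ and $m$ are exponential. Note also that $N$ does not depend on the coefficients of the rates. This allows us to leave the rate constants unknown.

\begin{cor}\label{cor:param}
Let an maSPN with unspecified rate constants and two markings $x,y$ be given. The set of $\kappa\in\R_{>0}^T$ for which $x\sim y$ is the intersection of $\R_{>0}^T$ with a computable finite union of rational linear subspaces. In particular, it is decidable whether $x\sim y$ holds for some, or for all, rate constants.
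\end{cor}

\begin{proof}
Unfold~\eqref{eq:phi} $N$ times at the fixed position $z=(x,y)$. The result is a positive Boolean combination of equations $f_{A,B}(z+w)=0$ with $w\in\Z^{2d}$. Each left-hand side is a linear form in $\kappa$ with rational coefficients. A disjunctive normal form gives the subspaces, and the two questions become sentences of linear real arithmetic.
\end{proof}

\subsection{Bisimilarity of pSPN with a Fixed Number of Places is in P}

When $d$ is fixed, the only obstacle to a polynomial bound is the number of Defender's colourings. For polynomial rates we can replace them by one canonical choice.

\begin{thm}\label{thm:fixed}
For every fixed $d$, the bisimilarity and lumpability problems for pSPN with $d$ places are decidable in polynomial time.
\end{thm}

\begin{proof}
Let $U$ be as in the previous proof. For $I\subseteq U$ and $a\in\Sigma$, consider the bipartite graph on a left and a right copy of $T_a$ that has an edge $(t,t')$ iff $(v_t,v_{t'})\in I$. Each connected component, possibly an isolated vertex, is a pair $(A,B)$ of subsets of $T_a$. Let $Y_I$ be the set of positions at which all components are balanced, for all $a$.

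Additional edges only merge components, so (L1) holds. There are at most $2k$ components in total. We have thus defined a local operator of type $(2d,\delta,2k,m)$. Let $V_0\supseteq V_1\supseteq\cdots$ be its chain. We claim that
\begin{equation}\label{eq:V}
V_n\cap\N^{2d}={\sim_n}\qquad\text{for all }n .
\end{equation}

We prove the inclusion $\supseteq$ by induction. Let $x\sim_{n+1}y$ and fix $a$. For a $\sim_n$-class $E$, call the members of nonzero weight of $A_E$ and of $B_E$ a \emph{group}. By~\eqref{eq:bal} each group is balanced. As weights are nonnegative, a nonempty group has members on both sides. By induction, all its left members are adjacent to all its right members in the graph for $I((x,y),V_n)$. So every component is a union of groups and vertices of weight zero, and is balanced. Hence $(x,y)\in V_{n+1}$.

For the inclusion $\subseteq$ we have to take into account that a component may be connected through targets outside $\N^d$. We therefore extend the MLTS of the net to $\Z^d$, using the same polynomials as rates. Some rates may now be negative. The definition of the approximants still makes sense, and yields equivalences $\approx_n$ on $\Z^d$. Transitions from $\N^d$ to its complement have rate zero, so $\approx_n$ agrees with $\sim_n$ on $\N^d$.

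We show by induction that $V_n\cap\Z^{2d}\subseteq{\approx_n}$. Let $(x,y)\in V_{n+1}\cap\Z^{2d}$. Then $x\approx_n y$, and every edge of a graph for $I((x,y),V_n)$ joins two transitions with $\approx_n$-equivalent targets. So for each action $a$ and each $\approx_n$-class $E$, the pair $(A_E,B_E)$ is a union of components and is balanced. Unless $a=\tau$ and $x\in E$, this says that $\mu_{x,a}(E)=\mu_{y,a}(E)$. Hence $x\approx_{n+1}y$, and~\eqref{eq:V} is proved.

By Theorem~\ref{thm:stab}, the chain $(V_n)$ is constant from $(6\delta km)^{(2d+1)^{4d+2}}$ on. For fixed $d$ this number is polynomial. The table from the previous proof, now built for $(V_n)$, thus has polynomial size. Each entry is computed in polynomial time by finding connected components and adding up weights.
\end{proof}

\noindent\emph{Remark.}
A finite control unit costs only one place in Theorem~\ref{thm:fixed}. Store the control state $i\in\{0,\dots,b\}$ as a token count. Then multiply the rate of each transition leaving $i$ by the square of the Lagrange polynomial that is $1$ at $i$ and $0$ at the other control states.

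\subsection{Finiteness up to Bisimilarity is Decidable}

Call an rSPN \emph{monotone} if, for markings $x\le x'$, $p_t(x)>0$ implies $p_t(x')>0$. Every maSPN is monotone. The following is a stochastic counterpart of a result of Jan\v{c}ar and Esparza~\cite{JE96}.

\begin{thm}\label{thm:finite}
Given a monotone rSPN and an initial marking, it is decidable whether the reachable markings fall into finitely many bisimilarity classes.
\end{thm}

\begin{proof}
Consider the tree of those runs from the initial marking whose markings are pairwise non-bisimilar. Using Theorem~\ref{thm:upper}, we explore it breadth-first. We stop when the tree is exhausted, or when some run in it visits a marking $x$ and later a marking $x+v$ with $v\ge0$. By the lemmas of K\H{o}nig and Dickson, one of these events occurs.

Suppose that we find $x$ and $x+v$. By monotonicity all markings $x+jv$, $j\in\N$, are reachable. For any marking $y$, the polynomial $j\mapsto F(y,x+jv)$ is nonzero at $j=0$ or at $j=1$, because $x\not\sim x+v$. So it has finitely many roots. Each class thus contains only finitely many of the markings $x+jv$, and infinitely many classes are reachable.

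Conversely, suppose that infinitely many classes are reachable. If one member of a class has a step into a different class $E$, then every member has a step into $E$. The reachable classes therefore form an infinite rooted graph of finite out-degree. It has an infinite simple path from the root, and this path lifts to a run. So the tree is infinite and is never exhausted.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both results of this section use one encoding. A \emph{counter system} has a finite set $Q$ of states, $r$ counters, and for each $s\in Q$ one equation of a form listed in Table~\ref{tab:gadgets}. For $H\subseteq Q\times\N^r$, let $\Theta(H)$ be the set of configurations $(s,c)$ at which the right-hand side for $s$ is true under the following reading, where $e_i$ is the $i$th unit vector:
\begin{itemize}
\item in a conjunction or disjunction, $s_j$ means $(s_j,c)\in H$;
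\item $\inc_i\,s_1$ means $(s_1,c+e_i)\in H$;
\item $\dec_i\,s_1$ means that $c_i=0$ or $(s_1,c-e_i)\in H$;
\item $\pos_i$ means $c_i>0$.
\end{itemize}
A configuration is \emph{valid} if it belongs to the greatest fixed point of $\Theta$. Nested right-hand sides can be written with auxiliary states.

We associate a net with each counter system. It has places $s$ and $s'$ for every $s\in Q$, places $C_1,\dots,C_r$, and four fresh places $o_1,\dots,o_4$ for each disjunction. Its transitions are given in Table~\ref{tab:gadgets}, and they all carry the same visible action. The disjunction is the OR-gadget of~\cite{CvBW12,FJKW18}. We write $s+c$ for the marking with one token in $s$, with $c_i$ tokens in each $C_i$, and with no other tokens.

\begin{table}[ht]
\[
\begin{array}{l|l|l}
\text{equation}&\text{transitions for }s&\text{transitions for }s'\\ \hline
s=\mathsf{true}&\text{none}&\text{none}\\
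s=\mathsf{false}&s\to\emptyset&\text{none}\\
s=s_1\wedge s_2&s\to s_1,\quad s\xrightarrow{2}s_2&s'\to s_1',\quad s'\xrightarrow{2}s_2'\\
s=s_1\vee s_2&s\to o_1,\quad s\to o_2&s'\to o_3,\quad s'\to o_4\\
&o_1\to s_1,\quad o_1\to s_2&o_3\to s_1,\quad o_3\to s_2'\\
&o_2\to s_1',\quad o_2\to s_2'&o_4\to s_1',\quad o_4\to s_2\\
s=\inc_i\,s_1&s\to s_1+C_i&s'\to s_1'+C_i\\
s=\dec_i\,s_1&s+C_i\to s_1&s'+C_i\to s_1'\\
s=\pos_i&s+C_i\to C_i&s'\to\emptyset
\end{array}
\]
\caption{The net of a counter system. Rate constants are $1$ unless shown.}\label{tab:gadgets}
\end{table}

We consider three settings.
\begin{enumerate}
\item[(a)] The system does not use $\pos_i$, and the net has mass-action rates.
\item[(b)] The transitions $s+C_i\to C_i$ of the last row are \emph{single-server}: they have rate $1$ whenever their input tokens are present. All other transitions have mass-action rates.
\item[(c)] We take the \emph{jump chain} of the mass-action net: in each marking that has a step, the rates are divided by their sum.
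\end{enumerate}

\begin{lem}\label{lem:gadgets}
In each of the settings \textup{(a)--(c)}, a configuration $(s,c)$ is valid iff $s+c\sim s'+c$.
\end{lem}

\begin{proof}
Let $H_n=\{(s,c)\mid s+c\sim_n s'+c\}$. There is no silent action, so two markings are $\sim_{n+1}$-equivalent iff they have equal rates into each $\sim_n$-class. (They then have equal rates into the classes of all coarser approximants, so they are $\sim_n$-equivalent.) We claim that
\begin{equation}\label{eq:H}
(s,c)\in\Theta(H_n)\quad\text{iff}\quad(s,c)\in H_{n+1},
\end{equation}
with $H_{n+2}$ in place of $H_{n+1}$ when $s$ is a disjunction.

This is immediate for $\mathsf{true}$, $\mathsf{false}$ and $\inc_i$. For $\dec_i$, neither marking has a step if $c_i=0$. Otherwise they have one step each, with the same rate, to $s_1+(c-e_i)$ and $s_1'+(c-e_i)$. For $\pos_i$ we are in setting (b) or (c). The marking $s'+c$ moves with rate $1$ to $c$. The marking $s+c$ does the same if $c_i>0$, and has no step if $c_i=0$.

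For the two Boolean cases, let $X_j$ and $X_j'$ be the $\sim_n$-classes of $s_j+c$ and $s_j'+c$. We write rates into classes as formal sums; setting (c) merely scales both sides by the same factor.

For a conjunction, $(s,c)\in H_{n+1}$ iff $X_1+2X_2=X_1'+2X_2'$. On each side exactly one class has a coefficient of at least $2$. So the equality holds iff $X_2=X_2'$ and $X_1=X_1'$.

For a disjunction, $(s,c)\in H_{n+2}$ iff the multisets
\[
\{X_1+X_2,\ X_1'+X_2'\}\quad\text{and}\quad\{X_1+X_2',\ X_1'+X_2\}
\]
coincide. They do if $X_1=X_1'$ or $X_2=X_2'$. Conversely, if $X_1+X_2$ occurs in the second multiset, then one of these two equalities holds. This proves~\eqref{eq:H}.

Each right-hand side depends monotonically on at most two configurations, so $\Theta$ commutes with intersections of descending chains. By~\eqref{eq:H}, the set $\bigcap_nH_n$ is thus a fixed point of $\Theta$. If $H$ is any fixed point and $H\subseteq H_n$, then $H=\Theta(H)\subseteq\Theta(H_n)\subseteq H_{n+1}$. So $\bigcap_n H_n$ is the greatest fixed point.
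\end{proof}

\subsection{Bisimilarity of maSPN is 2-EXPTIME-hard}

\begin{thm}\label{thm:hard}
The bisimilarity and lumpability problems are 2-EXPTIME-hard for maSPN in which every transition has at most two input tokens and rate constant $1$ or $2$. One visible action suffices for bisimilarity, and one observed place suffices for lumpability.
\end{thm}

\begin{proof}
An \emph{alternating vector addition system with states} has configurations in $Q\times\N^r$ and two kinds of rules. A unary rule $(s,w,s_1)$ with $w\in\Z^r$ gives $(s,c)$ the child $(s_1,c+w)$, provided that $c+w\ge0$. A fork rule $(s,s_1,s_2)$ gives $(s,c)$ the two children $(s_1,c)$ and $(s_2,c)$. The \emph{state reachability problem} asks whether the rules can build a finite tree with root $(s_0,0)$ in which all leaves have a given state $s_f$. Courtois and Schmitz proved that this problem is 2-EXPTIME-complete~\cite{CS14}.

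We may assume that $w=\pm e_i$ in all unary rules. Indeed, a vector can be added coordinate by coordinate. A binary constant is added or subtracted by a loop that counts it down in a register, each bit of which is kept in two complementary auxiliary counters.

We form a counter system with the equation $s_f=\mathsf{false}$. The right-hand side for any other state $s$ is a conjunction with one conjunct per rule from $s$; the empty conjunction is $\mathsf{true}$. The conjunct is $\inc_i\,s_1$ for $(s,e_i,s_1)$, it is $\dec_i\,s_1$ for $(s,-e_i,s_1)$, and it is $s_1\vee s_2$ for a fork $(s,s_1,s_2)$.

The invalid configurations form the least fixed point of the dual equations. These say that $(s,c)$ is invalid iff $s=s_f$ or some rule applies to $(s,c)$ and yields only invalid children. Hence the required tree exists iff $(s_0,0)$ is invalid. By Lemma~\ref{lem:gadgets} in setting (a), this holds iff $s_0+0\not\sim s_0'+0$. The claim for bisimilarity follows, as 2-EXPTIME is closed under complement.

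For lumpability, we add an observed place and let every transition put one token into it. Write the new markings as $(x,j)$, where $j$ counts these tokens. If $x\sim y$, then $(x,0)$ and $(y,0)$ share a block of the admissible lumping whose blocks are $E\times\{j\}$, for $\sim$-classes $E$ and $j\in\N$.

Conversely, take any admissible lumping. We show by induction on $n$ that $x\sim_n y$ whenever $(x,j)$ and $(y,j)$ share a block for some $j$. If this holds for $n$, then for each $\sim_n$-class $E$ the set $E\times\{j+1\}$ is a union of blocks. None of them contains $(x,j)$. So $x$ and $y$ have the same rate into $E$, and $x\sim_{n+1}y$.
\end{proof}

Together with Theorem~\ref{thm:upper}, this determines the complexity.

\begin{cor}
The bisimilarity and lumpability problems are 2-EXPTIME-complete for maSPN, for pSPN and for rSPN.
\end{cor}

\subsection{Bisimilarity is Undecidable for Single-Server Rates and for Jump Chains}

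The condition $c_i>0$ cannot be expressed by polynomial equations. Once Defender can be made to prove it, the undecidability known for ordinary Petri nets~\cite{Jan95} returns.

\begin{thm}\label{thm:undec}
Bisimilarity is undecidable for mass-action nets extended by two single-server transitions. It is also undecidable for the jump chains of mass-action nets.
\end{thm}

\begin{proof}
We translate a deterministic two-counter machine into a counter system. An increment becomes $s=\inc_i\,s_1$, and the halting instruction becomes $s=\mathsf{false}$. The instruction ``if $c_i>0$, decrement $c_i$ and go to $s_1$, else go to $s_2$'' becomes
\[
s=(\dec_i\,s_1)\wedge(\pos_i\vee s_2).
\]
One auxiliary state for $\pos_1$ and one for $\pos_2$ suffice. At a non-halting configuration of the machine, the right-hand side says exactly that the next configuration is in $H$. So the initial configuration is valid iff the machine does not halt. It remains to apply Lemma~\ref{lem:gadgets} in settings (b) and (c).
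\end{proof}

\noindent\emph{Remark.}
The second statement depends on dead markings. If every marking in $\N^d$ has a step, then the jump chain is generated by the rSPN with $q=\sum_{t\in T}p_t$, and Theorem~\ref{thm:upper} applies.

\section{Conclusion}\label{sec:concl}

For the classes of pushdown automata studied in~\cite{FJKW18}, probabilities leave decidability and the known elementary bounds for bisimilarity unchanged. For Petri nets, mass-action rates turn an undecidable problem into a 2-EXPTIME-complete one. The reason is that the rate of a transition already tells whether it is enabled. Defender therefore never has to show that a transition is enabled, only that certain sums of rates are equal.

Two questions remain. We do not know whether the polynomial bound for a fixed number of places extends to rational rates. Our method also does not decide whether two markings of a mass-action net induce the same law on their observations. This linear-time equivalence is coarser than bisimilarity, and we know of no game on pairs of markings that captures it.

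\begin{thebibliography}{CvBW12}

\bibitem[BCMS01]{BCMS01}
O.~Burkart, D.~Caucal, F.~Moller, and B.~Steffen.
Verification on infinite structures.
In \emph{Handbook of Process Algebra}, pages 545--623. North-Holland, 2001.

\bibitem[BDSW17]{BDSW17}
M.~Benedikt, T.~Duff, A.~Sharad, and J.~Worrell.
Polynomial automata: Zeroness and applications.
In \emph{LICS}, 2017.

\bibitem[BKS08]{BKS08}
T.~Br\'azdil, A.~Ku\v{c}era, and O.~Stra\v{z}ovsk\'y.
Deciding probabilistic bisimilarity over infinite-state probabilistic systems.
\emph{Acta Inf.}, 45(2):131--154, 2008.

\bibitem[Bor19]{Bor19}
M.~Boreale.
Algebra, coalgebra, and minimization in polynomial differential equations.
\emph{Logical Methods in Computer Science}, 15(1), 2019.

\bibitem[Buc94]{Buc94}
P.~Buchholz.
Exact and ordinary lumpability in finite Markov chains.
\emph{J. Appl. Probab.}, 31(1):59--75, 1994.

\bibitem[Cle24]{Cle24}
L.~Clemente.
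Weighted basic parallel processes and combinatorial enumeration.
In \emph{CONCUR}, 2024. arXiv:2407.03638.

\bibitem[CPT+21]{CPT21}
L.~Cardelli, I.~C. Perez-Verona, M.~Tribastone, M.~Tschaikowski, A.~Vandin, and T.~Waizmann.
Exact maximal reduction of stochastic reaction networks by species lumping.
\emph{Bioinformatics}, 37(15), 2021. arXiv:2101.03342.

\bibitem[CS14]{CS14}
J.-B. Courtois and S.~Schmitz.
Alternating vector addition systems with states.
In \emph{MFCS}, volume 8634 of \emph{LNCS}. Springer, 2014.

\bibitem[CTTV17]{CTTV17}
L.~Cardelli, M.~Tribastone, M.~Tschaikowski, and A.~Vandin.
Syntactic Markovian bisimulation for chemical reaction networks.
In \emph{Models, Algorithms, Logics and Tools}, volume 10460 of \emph{LNCS}. Springer, 2017. arXiv:1707.02132.

\bibitem[CvBW12]{CvBW12}
D.~Chen, F.~van Breugel, and J.~Worrell.
On the complexity of computing probabilistic bisimilarity.
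In \emph{FoSSaCS}, volume 7213 of \emph{LNCS}, pages 437--451. Springer, 2012.

\bibitem[DHS03]{DHS03}
S.~Derisavi, H.~Hermanns, and W.~H. Sanders.
Optimal state-space lumping in Markov chains.
\emph{Inf. Process. Lett.}, 87(6):309--315, 2003.

\bibitem[FHY23]{FHY23}
A.~Finkel, S.~Haddad, and L.~Ye.
About decisiveness of dynamic probabilistic models.
In \emph{CONCUR}, 2023. arXiv:2305.19564.

\bibitem[FJKW18]{FJKW18}
V.~Forejt, P.~Jan\v{c}ar, S.~Kiefer, and J.~Worrell.
Game characterization of probabilistic bisimilarity, and applications to pushdown automata.
\emph{Logical Methods in Computer Science}, 14(4:13), 2018. arXiv:1711.06120.

\bibitem[Hei83]{Hei83}
J.~Heintz.
Definability and fast quantifier elimination in algebraically closed fields.
\emph{Theor. Comput. Sci.}, 24:239--277, 1983.

\bibitem[Hil96]{Hil96}
J.~Hillston.
\emph{A Compositional Approach to Performance Modelling}.
Cambridge University Press, 1996.

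\bibitem[HMPR13]{HMPR13}
J.~Hillston, A.~Marin, C.~Piazza, and S.~Rossi.
Contextual lumpability.
In \emph{ValueTools}, 2013.

\bibitem[HS80]{HS80}
J.~Heintz and C.-P. Schnorr.
Testing polynomials which are easy to compute.
In \emph{STOC}, pages 262--272, 1980.

\bibitem[Jan95]{Jan95}
P.~Jan\v{c}ar.
Undecidability of bisimilarity for Petri nets and some related problems.
\emph{Theor. Comput. Sci.}, 148(2):281--301, 1995.

\bibitem[JE96]{JE96}
P.~Jan\v{c}ar and J.~Esparza.
Deciding finiteness of Petri nets up to bisimulation.
In \emph{ICALP}, volume 1099 of \emph{LNCS}. Springer, 1996.

\bibitem[LS91]{LS91}
K.~G. Larsen and A.~Skou.
Bisimulation through probabilistic testing.
\emph{Information and Computation}, 94(1):1--28, 1991.

\bibitem[LS21]{LS21}
R.~Lazi\'c and S.~Schmitz.
The ideal view on Rackoff's coverability technique.
\emph{Information and Computation}, 277, 2021.

\bibitem[MS04]{MS04}
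M.~M\"uller-Olm and H.~Seidl.
Computing polynomial program invariants.
\emph{Inf. Process. Lett.}, 91(5):233--244, 2004.

\bibitem[NY99]{NY99}
D.~Novikov and S.~Yakovenko.
Trajectories of polynomial vector fields and ascending chains of polynomial ideals.
\emph{Ann. Inst. Fourier}, 49(2):563--609, 1999.

\end{thebibliography}

\end{document}
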